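\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\def\P{{\mathbb P}} \def\E{{\mathbb E}} \def\R{{\mathbb R}}
\def\ve{\varepsilon} \def\oX{\overline X}
\def\hk{\widehat\kappa} \def\hU{\widehat U}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Parisian ruin with a long delay for a general L\'evy risk process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf Abstract.} Parisian ruin occurs when the surplus $X$ remains negative for more than $\zeta$ consecutive units of time. If $X$ is a spectrally negative L\'evy process, its probability is given by a formula involving only the classical ruin probability and the law of $X_\zeta$. We show that the same formula governs long delays for non-lattice L\'evy processes with positive finite mean and arbitrary upward jumps. It always gives the right order of magnitude. For heavy-tailed claims it is asymptotically exact as $\zeta\to\infty$, uniformly in the initial reserve. In the Cram\'er and convolution-equivalent cases it is exact up to an explicit constant when the reserve and the delay grow at arbitrary rates. For a fixed reserve $x$ the Parisian ruin probability is always asymptotic to $h(x)\E X_\zeta^-/\zeta$, and we identify $h$. The heavy-tailed and fixed-reserve results require no regularity of the claim distribution.
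\end{quote}

\section{Introduction}

The basic model for the surplus of an insurance company is the Cram\'er--Lundberg process
\[
X_t=x+pt-S_t,
\]
with initial reserve $x$, premium rate $p$ and a compound Poisson process $S$ of claims. Replacing it by a L\'evy process allows for diffusion, for infinitely many small claims and for sudden gains. We write $\P_x$ for the law of the process started at $x$, and $\P=\P_0$. We assume that $\mu=\E X_1$ is positive and finite.

The classical ruin time is $\tau_0^-=\inf\{t\ge0:X_t<0\}$. The Parisian ruin time with delay $\zeta>0$ is
\[
\tau^\zeta=\inf\{t>\zeta:\ X_s<0\text{ for all }s\in[t-\zeta,t]\}.
\]
We denote the two ruin probabilities by
\[
\psi(x)=\P_x(\tau_0^-<\infty),\qquad \psi_\zeta(x)=\P_x(\tau^\zeta<\infty).
\]

Dassios and Wu \cite{DW} computed $\psi_\zeta$ for exponential claims and for Brownian motion. Czarna and Palmowski \cite{CP} treated all spectrally negative L\'evy processes. They also found the asymptotics as $x\to\infty$, for a fixed delay, in the Cram\'er and convolution-equivalent cases. Loeffen, Czarna and Palmowski \cite{LCP} then proved, again for spectrally negative processes, a formula which can be written as
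\begin{equation}\label{LCP}
\psi_\zeta(x)=\frac{\E[X_\zeta^+\psi(x+X_\zeta)]}{\E X_\zeta^+}.
\end{equation}
These works use the fact that every negative excursion ends exactly at zero. With upward jumps this fails. Results are then available for exponential clocks \cite{AI} and for special jump distributions \cite{AKZ,BNP}.

We ask how much protection a long grace period gives in a general L\'evy model. The related problem of the tail of a single first passage time was studied by Doney \cite{Do}, Bertoin and Doney \cite{BD96}, Denisov and Shneer \cite{DS} and recently Wu and Xu \cite{WX}. Those results assume regularity, either of the tail of the jumps or of the function $\P(X_t\le0)/t$.

Our answer is that (\ref{LCP}) survives the addition of arbitrary upward jumps.
\begin{itemize}
\item The two sides of (\ref{LCP}) are comparable for all $x\ge0$ and all large $\zeta$ (Theorem \ref{T1}).
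\item If the claims have no exponential moment, the ratio of the two sides tends to $1$ as $\zeta\to\infty$, \emph{uniformly in $x\ge0$} (Theorem \ref{T2}). Not even subexponentiality is assumed.
\item For every process and every fixed $x\ge0$,
\[
\psi_\zeta(x)\sim h(x)\,\frac{\E X_\zeta^-}{\zeta},\qquad\zeta\to\infty .
\]
For heavy tails $h\equiv1/\mu$. For light tails $h$ is given in terms of a Wiener--Hopf factor (Theorem \ref{T3}).
\item In the Cram\'er and convolution-equivalent cases with exponentially decaying $\psi$, the ratio of the two sides of (\ref{LCP}) tends to an explicit constant as $\min(x,\zeta)\to\infty$ (Theorem \ref{T4}).
\end{itemize}
For long delays this leaves one situation in which we find only the order of magnitude: the claims are light-tailed, $x\to\infty$ as well, and $\psi(x+a)/\psi(x)$ has no limit. For a bounded delay we obtain inequalities only.

Section \ref{prel} collects facts from fluctuation theory and a ratio limit theorem. In Section \ref{main} we count long excursions and compare $\psi_\zeta$ with (\ref{LCP}). Sections \ref{heavy} and \ref{light} treat heavy and light tails, and Section \ref{joint} treats the joint limit in the Cram\'er and convolution-equivalent cases. Section \ref{ex} contains examples.

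\section{Preliminaries}\label{prel}

Throughout, $X$ is a real L\'evy process with $0<\mu<\infty$. It is neither a subordinator nor a compound Poisson process, and it is non-lattice: $|\E e^{ivX_1}|<1$ for $v\neq0$. Put
\[
\tau_z^+=\inf\{t\ge0:X_t>z\},\qquad \oX_t=\sup_{s\le t}X_s,\qquad Y_t=\oX_t-X_t .
\]
The constants $C,c>0$ may change from line to line. They never depend on $x$, $t$ or $\zeta$.

The functions $\psi$ and $\psi_\zeta$ are nonincreasing on $\R$, and $\psi$ is positive and right-continuous. Since $X_t\to\infty$, we have $\psi_\zeta(0)\to0$ as $\zeta\to\infty$. The strong Markov property at the first passage below $x$ gives
\begin{equation}\label{super}
\psi(x+a)\ge\psi(a)\psi(x),\qquad \psi_\zeta(x+a)\ge\psi(a)\psi_\zeta(x)\qquad(x\in\R,\ a\ge0).
\end{equation}

The convex function $\varphi(\beta)=\log\E e^{\beta X_1}\in(-\infty,\infty]$ has a unique minimum point $-\lambda$, and $\lambda\ge0$. Put $\theta=-\varphi(-\lambda)$. If $\E e^{-\beta X_1}=\infty$ for all $\beta>0$, then $\lambda=\theta=0$ and we call $X$ \emph{heavy-tailed}. Otherwise $\lambda,\theta>0$ and we call $X$ \emph{light-tailed}. These terms refer to the downward jumps only. Define $\P^*$ by
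\[
\frac{d\P^*}{d\P}\Big|_{\mathcal F_t}=e^{-\lambda X_t+\theta t}.
\]
Under $\P^*$ the process $X$ is a non-lattice L\'evy process with $\E^*e^{\beta X_1}\ge1$ for all $\beta\in\R$. Also $0\le\E^*X_1<\infty$. For $\lambda>0$ this follows by letting $\beta\uparrow\lambda$ in $\varphi'(-\beta)>0$.

We use the Wiener--Hopf factorization in the following form; see \cite[Ch.~VI]{Be} or \cite[Ch.~6]{Ky}. For $q>0$ and $\alpha,\beta\ge0$,
\begin{equation}\label{spitzer}
\int_0^\infty qe^{-qt}\,\E e^{-\alpha\oX_t-\beta Y_t}\,dt=\exp\int_0^\infty e^{-qs}\big(\E e^{-\alpha X_s^+-\beta X_s^-}-1\big)\frac{ds}s .
\end{equation}
Let $H$ be the ascending ladder height process. Let $U$ and $\hU$ be the renewal measures of the ascending and descending ladder heights, with Laplace transforms $1/\kappa$ and $1/\hk$. They can be normalized so that
\begin{equation}\label{prod}
\int_0^\infty\P(\oX_t\in dz,\ Y_t\in dy)\,dt=U(dz)\hU(dy).
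\end{equation}
Moreover,
\begin{equation}\label{ratio}
\frac{\hk(\beta_1)}{\hk(\beta_2)}=\exp\int_0^\infty\E\big[e^{-\beta_2X_s^-}-e^{-\beta_1X_s^-}\big]\frac{ds}s .
\end{equation}
The same formulas hold under $\P^*$, and we mark the corresponding objects with a star. Under $\P$ we take $\hU$ to be the law of $-\inf_tX_t$. Then $\E H_1=\mu$.

Let $O\ge0$ be independent of $X$ and have the stationary overshoot law, $\E e^{-\beta O}=\kappa(\beta)/(\mu\beta)$. The overshoot of $O+X$ over any positive level has the law of $O$. The convolution of this law with $U$ is $\mu^{-1}$ times Lebesgue measure on $[0,\infty)$. Let
\[
G_x(dz)=\int_0^\infty\P_x(-X_t\in dz)\,dt,\qquad z\ge0,
\]
be the expected time spent at depth $z$. This measure has no atoms \cite[Prop.~I.15]{Be}. From (\ref{prod}) we obtain, as in \cite{BS},
\begin{equation}\label{stat}
\E\,G_{x+O}(dz)=\mu^{-1}\psi(x+z)\,dz,\qquad x\in\R .
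\end{equation}
Put
\[
\eta(A)=\min\Big\{\P(O\le A),\ \inf_{z\ge0}\P(X_{\tau_z^+}-z\le A)\Big\}.
\]
If $\Pi_H$ is the L\'evy measure of $H$, then $\P(X_{\tau_z^+}-z>A)\le U[0,1]\sum_{k\ge0}\Pi_H(A+k,\infty)$. Hence $\eta(A)\to1$ as $A\to\infty$.

Kendall's identity has the following two-sided form, a continuous-time version of an identity of Kac \cite{Kac}; see also \cite{AC}. For Borel $f\ge0$ and $0<a<b\le\infty$,
\begin{equation}\label{kendall}
\int_0^\infty\E\big[f(X_{\tau_z^+});\,a<\tau_z^+\le b\big]\,dz=\int_a^b\E[X_t^+f(X_t)]\,\frac{dt}t .
\end{equation}
To check it, let $\kappa(q,\beta)$ be the exponent of the bivariate ascending ladder process. A jump of $H$ of size $y$ passes a set of levels of length $y$. The compensation formula therefore gives $\int_0^\infty\E \exp(-q\tau_z^+-\beta X_{\tau_z^+})\,dz=\partial_\beta\log\kappa(q,\beta)$. By Fristedt's formula \cite[Cor.~VI.10]{Be} this equals $\int_0^\infty e^{-qt}\E[X_t^+e^{-\beta X_t}]\,dt/t$.

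The next lemma says that, apart from exponentially rare events, conditioning on the endpoint does not change the law of one increment. Arguments of this kind are classical in ratio limit theory; see \cite{Gerl}. For $u>0$ and a Borel set $B$ with $\P^*(X_u\in B)>0$, let $\xi_B$ be independent of $X$ and distributed as $X_u$ given $X_u\in B$, under $\P^*$.

\begin{Lem}\label{L1}
Fix $u$, $B$ and $\ve>0$. There are events $E_t$ with $\E^*[1+|X_{t+u}|;E_t]\le Ce^{-ct}$ such that, for all Borel $f\ge0$ with $\E^*f(X_{t+u})<\infty$,
\[
\big|\E^*f(X_t+\xi_B)-\E^*f(X_{t+u})\big|\le\ve\,\E^*f(X_{t+u})+C\,\E^*[f(X_{t+u});E_t].
\]
\end{Lem}

\begin{proof}
Let $\varrho=\P^*(X_u\in B)$ and $n=\lfloor t/u\rfloor+1$. Let $F$ be the proportion of the first $n$ increments, over steps of length $u$, that lie in $B$. By exchangeability,
\[
\varrho\,\E^*f(X_t+\xi_B)=\E^*[f(X_{t+u});X_u\in B]=\E^*[f(X_{t+u})F].
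\]
Take $E_t=\{|F-\varrho|>\ve\varrho\}$. Its probability is exponentially small by Hoeffding's inequality. Bound $|X_{t+u}|$ by the sum of the moduli of the $n$ increments and of the remaining piece. One increment changes $F$ by at most $1/n$, so Hoeffding's inequality for the other increments bounds $\E^*[|X_{t+u}|;E_t]$ as claimed.
\end{proof}

Put $w(t)=\frac12\E^*e^{-|X_t|}$. The following is a version of Stone's ratio limit theorem \cite{St}. We include a proof because we need test functions with unbounded support.

\begin{Lem}\label{L2}
As $t\to\infty$:
\begin{itemize}
\item[(i)] $w(t)=e^{-o(t)}$;
\item[(ii)] $\E^*f(X_t)/w(t)\to\int_\R f(y)\,dy$ if $f$ is continuous almost everywhere and $|f(y)|\le Ce^{-\beta|y|}$ for some $\beta>0$;
\item[(iii)] $w(t+u)/w(t)\to1$, locally uniformly in $u$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Since $\inf_\beta\E^*e^{\beta X_1}=1$, Cram\'er's theorem \cite[Thm.~2.2.3]{DZ} gives $\P^*(|X_n|<\ve n)=e^{-o(n)}$ for every $\ve>0$. This proves (i) for integer $t$. The inequality $w(t+s)\ge w(t)w(s)$ extends it to real $t$.

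(ii) Take $u=1$. By Lemma \ref{L1} and (i), for any two sets $B,B'$ of positive probability, any $\ve>0$ and $0\le f\le1$,
\begin{equation}\label{swap}
\E^*f(X_t+\xi_B)\le(1+\ve)\E^*f(X_t+\xi_{B'})+o(w(t)).
\end{equation}
The measures $\nu_t=\P^*(X_t\in\cdot)/w(t)$ satisfy $\int e^{-|y|}\nu_t(dy)=2$, so they are vaguely relatively compact. Let $\nu$ be a limit point. Shrinking $B$ and $B'$ to points $b,b'$ of the support of $X_1$, we see from (\ref{swap}) that $\nu$ is invariant under translation by $b-b'$. These differences generate a dense subgroup of $\R$. Thus $\nu$ is Lebesgue measure times a constant, which is at most $1$.

Now fix $\beta>0$ and choose $B\subset[-L,b]$ and $B'\subset[b+\delta,L]$ with $\delta>0$. Let $T_t(R)=\int_{(R,\infty)}e^{-\beta y}\nu_t(dy)$. Applied to $f(y)=e^{-\beta y}\ind_{\{y>R\}}$, inequality (\ref{swap}) gives
\[
T_t(R+L)\le(1+\ve)e^{-\beta\delta}\,T_t(R-L)+o(1).
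\]
Choose $\ve$ so that the factor is less than $1$. Then
\[
\limsup_tT_t(R+L)\le C\limsup_t\big(T_t(R-L)-T_t(R+L)\big)\le Ce^{-\beta R}.
\]
The left tail is treated in the same way. So the measures $e^{-\beta|y|}\nu_t(dy)$ are tight as $t\to\infty$. Taking $\beta=1$ shows that the constant equals $1$, and (ii) follows.

(iii) Take $f(y)=\frac12e^{-|y|}$ and a bounded $B$ in Lemma \ref{L1}. By (ii), $\E^*f(X_t+\xi_B)\sim w(t)$, and hence $w(t+u)\sim w(t)$. Local uniformity follows from \cite[Thm.~1.2.1]{BGT}.
\end{proof}

\section{Main representation}\label{main}

By an \emph{excursion} we mean a connected component of the interior of $\{t\ge0:X_t<0\}$. Call it \emph{long} if its length exceeds $\zeta$. Parisian ruin occurs exactly when there is a long excursion. Let $n_\zeta(x)$ be the expected number of long excursions under $\P_x$. It is nonincreasing and right-continuous in $\zeta$. Define
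\[
K_\zeta(x)=\frac{\E[X_\zeta^+\psi(x+X_\zeta)]}{\mu\zeta},\qquad r(\zeta)=\frac{\E X_\zeta^-}\zeta .
\]
Since $\E X_\zeta^+\sim\mu\zeta$, the right side of (\ref{LCP}) is asymptotic to $K_\zeta(x)$, uniformly in $x$.

\begin{Thm}\label{T1}
For $x\in\R$, $\zeta>0$ and $0<a<b\le\infty$,
\begin{gather}
(1-\psi_\zeta(0))\,n_\zeta(x)\le\psi_\zeta(x)\le n_\zeta(x),\label{count}\\
\int_a^bn_u(x)\,du=\int_0^\infty\P(a<\tau_z^+\le b)\,G_x(dz),\label{rep}\\
\E\,n_\zeta(O)=r(\zeta)/\mu .\label{exact}
\end{gather}
Moreover, whenever $\eta(A)>0$,
\begin{equation}\label{sand}
(1-\psi_\zeta(0))\,K_\zeta(x)\le\psi_\zeta(x)\le\eta(A)^{-2}K_\zeta(x-2A-1).
\end{equation}
In particular, for all large $\zeta$ and all $x\ge0$,
\begin{equation}\label{order}
cK_\zeta(x)\le\psi_\zeta(x)\le CK_\zeta(x),\qquad c\,r(\zeta)\le\psi_\zeta(0)\le C\,r(\zeta).
\end{equation}
\end{Thm}

\begin{proof}
At the end of an excursion $X$ is nonnegative. By the strong Markov property, a long excursion is followed by another one with probability at most $\psi_\zeta(0)$. This proves (\ref{count}).

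Inside an excursion of length $\ell$, the times at which the remaining length lies in $(a,b]$ form a set of measure $\int_a^b\ind_{\{\ell>u\}}du$. Summing over the excursions and using the Markov property gives (\ref{rep}). Here we have replaced the entrance time of $[z,\infty)$ by $\tau_z^+$. On each path the two differ for countably many $z$ only, and $G_x$ has no atoms.

From (\ref{rep}) and (\ref{stat}),
\begin{equation}\label{repO}
\int_a^b\E\,n_u(x+O)\,du=\frac1\mu\int_0^\infty\psi(x+z)\,\P(a<\tau_z^+\le b)\,dz .
\end{equation}
For almost every $x<0$, the process started at $x+O$ enters $[0,\infty)$ at a point with the law of $O$. Hence $\E n_u(x+O)$ equals $\E n_u(O)$ plus the probability that there is an initial excursion longer than $u$. Let $x\to-\infty$. That probability tends to $1$, and $\psi(x+z)\uparrow1$. By (\ref{kendall}) with $f=1$ and right-continuity in $u$, we get $1+\E n_u(O)=\E X_u^+/(\mu u)$. This is (\ref{exact}).

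Next we show that
\begin{equation}\label{sandO}
K_\zeta(x)\le\E\,n_\zeta(x+O)\le\eta(A)^{-1}K_\zeta(x-A-1).
\end{equation}
Since $\psi(x+z)\ge\psi(x+X_{\tau_z^+})$, identity (\ref{kendall}) shows that (\ref{repO}) is at least $\int_a^bK_u(x)\,du$. For the upper bound, count only the excursions longer than $u$ that end at a height at most $A$. Apply the strong Markov property at the moment when the age of an excursion reaches $u$. It shows that their expected number is at least $\eta(A)$ times that of all excursions longer than $u$. For this restricted count, (\ref{repO}) holds with the event $\{X_{\tau_z^+}\le z+A\}$ inserted on the right. On that event $\psi(x+z)\le\psi(x-A+X_{\tau_z^+})$. Thus (\ref{kendall}) gives
\[
\eta(A)\int_a^b\E\,n_u(x+O)\,du\le\int_a^bK_u(x-A)\,du .
\]
Take $a=\zeta$, divide by $b-a$ and let $b\downarrow\zeta$. The paths are right-continuous and $\psi$ is right-continuous and nonincreasing. Hence $\liminf_{u\downarrow\zeta}K_u(x)\ge K_\zeta(x)$ and $\limsup_{u\downarrow\zeta}K_u(x-A)\le K_\zeta(x-A-1)$. This proves (\ref{sandO}).

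Now (\ref{sand}) follows from (\ref{count}), (\ref{sandO}) and the inequalities
\[
\psi_\zeta(x)\ge\E\psi_\zeta(x+O),\qquad \eta(A)\psi_\zeta(x)\le\E\psi_\zeta(x-A+O).
\]
By (\ref{super}), $K_\zeta(x-a)\le K_\zeta(x)/\psi(a)$, which gives the first part of (\ref{order}). The second part follows from (\ref{count}), (\ref{exact}) and $\eta(A)\psi(A)\psi_\zeta(0)\le\E\psi_\zeta(O)\le\psi_\zeta(0)$.
\end{proof}

\begin{Rem}
If $X$ is spectrally negative, then $O=0$ and all excursions end at zero. The first inequalities in (\ref{count}) and (\ref{sandO}) become equalities, and (\ref{exact}) gives $1-\psi_\zeta(0)=\mu\zeta/\E X_\zeta^+$. We thus recover (\ref{LCP}).
\end{Rem}

\section{Heavy-tailed case}\label{heavy}

In this section $\lambda=0$, so $\P^*=\P$. Nothing is assumed about the shape of the tail of the claims, and the upward jumps may be heavier than the downward ones.

\begin{Thm}\label{T2}
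If $\E e^{-\beta X_1}=\infty$ for all $\beta>0$, then
\[
\lim_{\zeta\to\infty}\ \sup_{x\ge0}\left|\frac{\psi_\zeta(x)\,\E X_\zeta^+}{\E[X_\zeta^+\psi(x+X_\zeta)]}-1\right|=0 .
\]
Moreover, $\psi_\zeta(x)\sim\E X_\zeta^-/(\mu\zeta)$ for every fixed $x\ge0$.
\end{Thm}

\begin{proof}
By (\ref{sand}), the first claim follows once we show that for every $a>0$,
\begin{equation}\label{insens}
K_\zeta(x-a)/K_\zeta(x)\to1\quad\text{uniformly in }x\ge0 .
\end{equation}
The ratio is at least $1$. The support of $X_1$ is unbounded, so we can choose sets $B\subset[-L,b]$ and $B'\subset[b+a,L]$ of positive probability. Put
\[
f_1(y)=y^+\psi(x-a+y),\qquad f_2(y)=(y+2L)^+\psi(x+y).
\]
Then $f_1(y+\xi_{B'})\le f_2(y+\xi_B)$ for all $y$. By (\ref{super}), both functions are at most $C\psi(x)(1+|y|)$. Fix $\ve\in(0,1)$. Two applications of Lemma \ref{L1}, with $u=1$ and $t=\zeta-1$, give
\[
(1-\ve)\E f_1(X_\zeta)\le(1+\ve)\E f_2(X_\zeta)+C\psi(x)e^{-c\zeta}.
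\]
Again by (\ref{super}),
\[
f_2(y)\le(1+\ve)y^+\psi(x+y)+C\psi(x)\ind_{\{|y|\le2L/\ve\}}.
\]
Using Lemma \ref{L2}(i) and (ii), we conclude that
\[
(1-\ve)K_\zeta(x-a)\le(1+\ve)^2K_\zeta(x)+C\psi(x)w(\zeta)/\zeta .
\]
On the other hand, (\ref{super}) and (\ref{order}) give
\[
K_\zeta(x)\ge\psi(x)K_\zeta(0)\ge c\,\psi(x)\,\E X_\zeta^-/\zeta .
\]
Applying Lemma \ref{L2}(ii) to $y^-\ind_{\{|y|\le R\}}$ for large $R$ shows that $\E X_\zeta^-/w(\zeta)\to\infty$. So the error term is $o(K_\zeta(x))$ uniformly in $x$, and (\ref{insens}) follows.

For fixed $x$, (\ref{insens}) with $a=x$ now gives $\psi_\zeta(x)\sim\psi_\zeta(0)$. By bounded convergence and (\ref{count}), $\E n_\zeta(O)\sim\psi_\zeta(0)$. The second claim follows from (\ref{exact}).
\end{proof}

\section{Light-tailed case}\label{light}

From now on $\lambda>0$. By Lemma \ref{L2}(ii),
\begin{equation}\label{rw}
r(t)=\frac{e^{-\theta t}}t\,\E^*\big[X_t^-e^{\lambda X_t}\big]\sim\frac{e^{-\theta t}w(t)}{\lambda^2t}.
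\end{equation}

\begin{Thm}\label{T3}
If $\E e^{-\beta X_1}<\infty$ for some $\beta>0$, then
\[
\psi_\zeta(x)\sim h(x)\,\frac{\E X_\zeta^-}\zeta,\qquad\zeta\to\infty,
\]
locally uniformly in $x\ge0$. The function $h$ is positive and continuous on $[0,\infty)$. It is the density on $(0,\infty)$ of the unique measure $m$ on $\R$ with
\begin{equation}\label{hLT}
\int_\R e^{\beta x}m(dx)=\frac{\lambda\,\hk^*(\lambda-\beta)}{(\lambda-\beta)\,\hk^*(\lambda)\,|\varphi(-\beta)|},\qquad0<\beta<\lambda .
\end{equation}
\end{Thm}

The proof leads to convolution equations like those in \cite{BD96,DS}. There they are solved under a subexponentiality hypothesis. The next lemma shows that the estimate we need holds automatically.

\begin{Lem}\label{L3}
For $0<s\le t/2$ we have $w(s)w(t-s)\le Cs^{-1/2}w(t)$.
\end{Lem}

\begin{proof}
By Lemma \ref{L2}(iii) we may assume that $s=k$ and $t=n\ge2k$ are positive integers. Let $\xi_i=X_i-X_{i-1}$ and $l=\lfloor n/2\rfloor$, and form the pairs $(\xi_{2i-1},\xi_{2i})$, $i\le l$. The sum $Z=\sum_{i\le k}\xi_{2i-1}$ is independent of $X_n-Z$, so
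\[
4w(k)w(n-k)=\E^*e^{-|Z|-|X_n-Z|}\le\E^*\big[e^{-|Z|/2}e^{-|X_n|/2}\big].
\]
Choose $\delta>0$ with $\varrho=\P^*(|\xi_1-\xi_2|>\delta)>0$. Let $D_j$ be the number of $i\le j$ with $|\xi_{2i-1}-\xi_{2i}|>\delta$.

Condition on $X_n$ and on the unordered pairs. Then $Z$ is a constant plus $\sum_{i\le k}\pm\frac12|\xi_{2i-1}-\xi_{2i}|$, with independent fair signs. By the Littlewood--Offord inequality of Erd\H{o}s \cite{Er}, $Z$ lies in any given interval of length $\delta$ with conditional probability at most $(1+D_k)^{-1/2}$. Hence the conditional mean of $e^{-|Z|/2}$ is at most $C(1+D_k)^{-1/2}$.

The pairs are exchangeable. Given $X_n$ and $D_l$, the variable $D_k$ is therefore hypergeometric with mean $kD_l/l$, and its variance does not exceed its mean. On $\{D_l\ge\varrho l/2\}$, Chebyshev's inequality bounds the conditional mean of $(1+D_k)^{-1/2}$ by $Ck^{-1/2}$. The complementary event has probability at most $e^{-cn}$. Thus
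\[
w(k)w(n-k)\le Ck^{-1/2}\,\E^*e^{-|X_n|/2}+Ce^{-cn}\le Ck^{-1/2}w(n),
\]
by Lemma \ref{L2}(i) and (ii).
\end{proof}

Write $k*M(t)=\int_0^tk(t-u)M(u)\,du$.

\begin{Lem}\label{L4}
Let $k\ge0$ be bounded, with $k(t)/w(t)\to k_\infty<\infty$. Let $M\ge0$ be locally integrable, with $M(t)\le Cw(t)/t$ for $t\ge1$. Then $M$ is integrable and
\[
k*M(t)/w(t)\to k_\infty\int_0^\infty M(u)\,du .
\]
The assumed bound on $M$ holds whenever $M\le1$ and $tM(t)=k*M(t)$.
\end{Lem}

\begin{proof}
We have $k\le Cw$. Lemma \ref{L3} with $t=2s$ gives $w(s)\le Cs^{-1/4}$, so $M$ is integrable. Splitting the integral at $t/2$ and using Lemma \ref{L3}, we get
\begin{equation}\label{tail}
\int_T^tk(t-u)\frac{w(u)}u\,du\le C_1T^{-1/2}w(t),\qquad t\ge T\ge1,
\end{equation}
with $C_1$ independent of $T$. On $[0,T]$, Lemma \ref{L2}(iii) gives $k(t-u)/w(t)\to k_\infty$ uniformly in $u$. Letting $t\to\infty$ and then $T\to\infty$ proves the limit.

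For the last claim, fix $T\ge1$ with $C_1T^{-1/2}\le1/2$, and put $V(t)=\sup_{T\le u\le t}uM(u)/w(u)<\infty$. The equation and (\ref{tail}) give $tM(t)/w(t)\le C+V(t)/2$ for $t\ge T$. Hence $V\le2C$.
\end{proof}

Here is a first application. For $\alpha>\lambda$ put
\[
M(t)=e^{\theta t}\E e^{-\alpha\oX_t}=\E^*e^{-(\alpha-\lambda)\oX_t-\lambda Y_t},\qquad k(t)=\E^*e^{-(\alpha-\lambda)X_t^+-\lambda X_t^-}.
\]
Divide (\ref{spitzer}), written under $\P^*$, by $q$ and take the logarithmic derivative in $q$. Since $M$ and $k$ are continuous, inversion gives $tM(t)=k*M(t)$. We have $k_\infty=(\alpha-\lambda)^{-1}+\lambda^{-1}$, and $\int_0^\infty M$ is given by (\ref{prod}). So Lemma \ref{L4} and (\ref{rw}) yield
\begin{equation}\label{maxLT}
\lim_{t\to\infty}\frac{\E e^{-\alpha\oX_t}}{r(t)}=\frac{\lambda\alpha}{(\alpha-\lambda)\,\kappa^*(\alpha-\lambda)\,\hk^*(\lambda)},\qquad\alpha>\lambda .
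\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\widetilde n_t(x)$ be defined like $n_t(x)$, except that for $x<0$ the initial excursion is not counted. Fix $0<\beta<\lambda$. Put $q_\beta=-\varphi(-\beta)>0$ and
\[
A(t)=\E e^{-\beta\oX_t},\qquad N(t)=\beta q_\beta\int_\R e^{\beta x}\widetilde n_t(x)\,dx .
\]
We have $\int_\R e^{\beta x}G_x(dz)\,dx=q_\beta^{-1}e^{-\beta z}dz$. The initial excursion contributes $A(u)/\beta$ to $\int e^{\beta x}n_u(x)\,dx$. So (\ref{rep}) gives
\[
\int_a^bN(u)\,du=A(a)-A(b)-q_\beta\int_a^bA(u)\,du .
\]
In particular $N$ is integrable, and for $q>0$,
\[
1-\int_0^\infty e^{-qt}N(t)\,dt=\frac{q+q_\beta}q\int_0^\infty qe^{-qt}A(t)\,dt .
\]
We evaluate the last integral by (\ref{spitzer}). For the factor in front of it we use Frullani's integral,
\[
\frac{q+q_\beta}q=\exp\int_0^\infty e^{-qs}\big(1-\E e^{-\beta X_s}\big)\frac{ds}s .
\]
Since $e^{-\beta y}-e^{-\beta y^+}=e^{\beta y^-}-1$, the result is
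\begin{equation}\label{NLT}
1-\int_0^\infty e^{-qt}N(t)\,dt=\exp\Big\{-\int_0^\infty e^{-qs}\,\E\big[e^{\beta X_s^-}-1\big]\frac{ds}s\Big\}.
\end{equation}
Now put $M(t)=e^{\theta t}N(t)$ and
\[
k(s)=e^{\theta s}\,\E\big[e^{\beta X_s^-}-1\big]=\E^*\big[e^{-(\lambda-\beta)X_s^-}-e^{-\lambda X_s^-}\big].
\]
Differentiate (\ref{NLT}) in $q$ and invert. As $M$ is right-continuous and $k$ is continuous, we obtain
\[
tM(t)=k(t)-k*M(t),\qquad t>0 .
\]
In particular $0\le M(t)\le k(t)/t$. By Lemma \ref{L2}(ii), $k(t)/w(t)\to k_\infty=\beta/(\lambda(\lambda-\beta))$. So Lemma \ref{L4} applies, and
\[
tM(t)/w(t)\to k_\infty\Big(1-\int_0^\infty M(u)\,du\Big).
\]
Identity (\ref{NLT}) extends to $q>-\theta$ by analyticity, and to $q=-\theta$ by monotone convergence. By (\ref{ratio}), the bracket therefore equals $\hk^*(\lambda-\beta)/\hk^*(\lambda)$.

Together with (\ref{rw}), this shows that $\int e^{\beta x}\widetilde n_t(x)\,dx/r(t)$ converges to the right side of (\ref{hLT}). By the continuity theorem for two-sided Laplace transforms, the measures $\widetilde n_t(x)\,dx/r(t)$ converge vaguely to $m$. In view of (\ref{count}), the functions $h_t=\psi_t/r(t)$ converge vaguely to $m$ on $(0,\infty)$.

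It remains to obtain locally uniform convergence. The functions $h_t$ are nonincreasing. By (\ref{super}) and (\ref{order}) they satisfy $c\psi(x)\le h_t(x)\le C$ for $x\ge0$ and large $t$. So it is enough to prove that
\begin{equation}\label{equi}
\lim_{a\downarrow0}\ \limsup_{t\to\infty}\ \sup_{x\ge0}\big(h_t(x)-h_t(x+a)\big)=0 .
\end{equation}
If $0$ is regular for $(-\infty,0)$, then $\psi(a)\to1$ as $a\downarrow0$, and (\ref{equi}) follows from (\ref{super}). Otherwise $0$ is regular for $(0,\infty)$, because $X$ is not compound Poisson. Then $U^*(\{0\})=0$, so $\kappa^*(\infty)=\infty$. Under $\P_x$, a long excursion lies either before or after $\tau^+_{x+a}$. Therefore
\[
\psi_t(x)-\psi_t(x+a)\le\P(\tau_a^+>t)\le\E e^{1-\oX_t/a},
\]
and (\ref{equi}) follows from (\ref{maxLT}) with $\alpha=1/a$.
\end{proof}

\section{Cram\'er and convolution-equivalent cases}\label{joint}

We now let the reserve grow together with the delay. The only assumption concerns the classical ruin probability: for some $\alpha>0$,
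\begin{equation}\label{La}
\lim_{x\to\infty}\psi(x+a)/\psi(x)=e^{-\alpha a},\qquad a\in\R .
\end{equation}
It holds under Cram\'er's condition, $\varphi(-\alpha)=0$ and $\E|X_1|e^{-\alpha X_1}<\infty$; see \cite{BD94}. It also holds in the convolution-equivalent case with index $\alpha>0$; see \cite{KKM}. Index $0$ is covered by Theorem \ref{T2}.

\begin{Thm}\label{T4}
Assume (\ref{La}). Then $\alpha\ge\lambda>0$ and, as $\min(x,\zeta)\to\infty$,
\[
\psi_\zeta(x)\sim c_\alpha\,\frac{\E[X_\zeta^+\psi(x+X_\zeta)]}{\E X_\zeta^+},\qquad
c_\alpha=\frac{\mu\theta\alpha}{\lambda\,\kappa(\alpha)\,\hk^*(\lambda)}\cdot\frac{\alpha-\lambda}{\kappa^*(\alpha-\lambda)} .
\]
If $\alpha=\lambda$, the last fraction is understood to be $1/\E^*H_1$.
\end{Thm}

\begin{proof}
Assumption (\ref{La}) gives $\psi(x)=e^{-\alpha x+o(x)}$. Since $\P(X_1<-x)\le\psi(x)$, we have $\lambda>0$. Since $e^{-\lambda X_t}$ is a supermartingale, $\psi(x)\le e^{-\lambda x}$, and so $\alpha\ge\lambda$. By the uniform convergence theorem and Potter's bounds \cite[Thms.~1.5.2, 1.5.6]{BGT}, for each $\alpha'<\alpha$,
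\begin{equation}\label{potter}
\sup_{a\ge0}\ e^{\alpha'a}\Big|\frac{\psi(x+a)}{\psi(x)}-e^{-\alpha a}\Big|\to0,\qquad x\to\infty .
\end{equation}
All limits below are taken as $\min(x,t)\to\infty$. We write $K_t=K_t(x)$ and $\Sigma_t=\E\psi(x+\oX_t)$.

By (\ref{prod}) and (\ref{potter}), $G_x[0,\infty)=\int\psi(x+z)U(dz)\sim\psi(x)/\kappa(\alpha)$. Hence (\ref{rep}) gives
\begin{equation}\label{intn}
\int_t^\infty n_u(x)\,du=\E\,G_{x+\oX_t}[0,\infty)\sim\Sigma_t/\kappa(\alpha).
\end{equation}
We shall prove that
\begin{equation}\label{goal}
\frac{K_{t+u}}{K_t}\to e^{-\theta u}\quad(u>0),\qquad
\frac{\Sigma_t}{\mu K_t}\to\frac{\alpha}{\lambda\hk^*(\lambda)}\cdot\frac{\alpha-\lambda}{\kappa^*(\alpha-\lambda)} .
\end{equation}
Since $n_u(x)$ is monotone in $u$, relations (\ref{intn}) and (\ref{goal}) imply $n_t(x)\sim\theta\Sigma_t/\kappa(\alpha)\sim c_\alpha K_t$. The theorem then follows from (\ref{count}).

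\medskip
{\bf The case $\alpha>\lambda$.} Take $\alpha'\in(\lambda,\alpha)$ in (\ref{potter}). Then (\ref{maxLT}) and Lemma \ref{L2}(ii) give
\begin{equation}\label{Kcram}
\Sigma_t\sim\psi(x)\,\E e^{-\alpha\oX_t},\qquad \mu K_t\sim\frac{\psi(x)e^{-\theta t}w(t)}{(\alpha-\lambda)^2\,t}.
\end{equation}
Now (\ref{goal}) follows from (\ref{rw}), (\ref{maxLT}) and Lemma \ref{L2}(iii).

\medskip
{\bf The case $\alpha=\lambda$.} The main contribution now comes from large values of $\oX_t$. We determine the law of $Y_t$ under the weight $\psi(x+\oX_t)$.

\emph{Step 1: the first limit in (\ref{goal}).} Write $\mu tK_t=e^{-\theta t}\psi(x)I(t)$, where
\[
I(t)=\E^*f_x(X_t),\qquad f_x(y)=y^+e^{\lambda y}\psi(x+y)/\psi(x).
\]
Since $f_x(y)\to y^+$ locally uniformly, Lemma \ref{L2}(ii) gives
\begin{equation}\label{big}
I(t)/w(t)\to\infty .
\end{equation}
Fix $u$, $\ve$ and a bounded set $B$. By (\ref{La}) there is an $R$ such that, for all large $x$,
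\[
|f_x(y+\xi_B)-f_x(y)|\le\ve f_x(y)+C\ind_{\{|y|\le R\}}.
\]
With (\ref{big}) this shows that $\E^*f_x(X_t+\xi_B)\sim I(t)$. By (\ref{potter}), for each $\delta>0$ we have $f_x(y)\le Ce^{\delta y}$ for all large $x$. Also $\E^*e^{2\delta X_1}\to1$ as $\delta\downarrow0$. Choosing $\delta$ small and using the Cauchy--Schwarz inequality, we see that the last term in Lemma \ref{L1} is exponentially small. Hence $I(t+u)\sim I(t)$, as required.

By (\ref{order}), $K_u$ is comparable to a nonincreasing function of $u$. So the limit just proved gives $K_{t+s}\le Ce^{-\theta s/2}K_t$ for all $s\ge0$ when $x$ and $t$ are large. Dominated convergence, (\ref{order}) and (\ref{intn}) then yield
\begin{equation}\label{SK}
\int_t^\infty K_u\,du\sim K_t/\theta,\qquad cK_t\le\Sigma_t\le CK_t .
\end{equation}

\emph{Step 2: compactness.} For $s\ge0$ define measures on $[0,\infty)$ by
\[
\pi_s^{x,t}(dy)=\frac{e^{\theta s}}{\mu K_t}\,\E\big[\psi(x+\oX_{t+s});\,Y_{t+s}\in dy\big].
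\]
The Markov property at time $t$ gives $\Sigma_{t+s}\ge\E[\psi(x+\oX_t);Y_t>R]\,\P(\oX_s\le R)$. By Step 1,
\[
\limsup\pi_0^{x,t}(R,\infty)\le Ce^{-\theta s}/\P(\oX_s\le R),
\]
with $C$ independent of $s$ and $R$. So the measures $\pi_0^{x,t}$ are bounded and tight. Let $\pi$ be a weak limit along some sequence of pairs $(x,t)$, to which we restrict from now on.

Let $Y_s^y=(y\vee\oX_s)-X_s$ be the reflected process started at $y$. For bounded continuous $F$ put
\[
Q_sF(y)=e^{\theta s}\,\E\big[e^{-\lambda(\oX_s-y)^+}F(Y_s^y)\big]=e^{\lambda y}\,\E^*\big[e^{-\lambda Y_s^y}F(Y_s^y)\big].
\]
This function is bounded and continuous. The Markov property at time $t$ and (\ref{potter}) show that $\pi_s^{x,t}$ converges weakly to $\pi Q_s$.

\emph{Step 3: $\pi Q_s\ge\pi$.} Now split the path at time $s$ instead, and put $X'_v=X_{s+v}-X_s$. If $\sup_{v\le s}|X_v|\le R$ and $\oX{}'_t>2R$, then $\oX_{s+t}=X_s+\oX{}'_t$ and $Y_{s+t}=Y'_t$. By (\ref{rw}), (\ref{maxLT}) and (\ref{big}), we have $\psi(x)\P(\oX_t\le2R)=o(K_t)$. So (\ref{La}) gives, for $F\ge0$,
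\[
\pi Q_s(F)\ge e^{\theta s}\,\E\Big[e^{-\lambda X_s};\ \sup_{v\le s}|X_v|\le R\Big]\,\pi(F).
\]
The factor in front of $\pi(F)$ tends to $1$ as $R\to\infty$.

\emph{Step 4: $\pi Q_s=\pi$.} By (\ref{kendall}),
\[
\mu\int_{t+s}^\infty K_u\,du=\int_0^\infty\E\big[\psi(x+X_{\tau_z^+});\,\tau_z^+>t+s\big]\,dz .
\]
By the Markov property at time $t+s$ and (\ref{potter}), the right side equals $\E[\psi(x+\oX_{t+s})J(Y_{t+s})]+o(K_t)$, where
\[
J(y)=\int_y^\infty\E\exp\{-\lambda(X_{\tau_z^+}-y)\}\,dz
\]
is continuous, bounded and strictly positive. Using (\ref{SK}), we obtain $\pi Q_s(J)=1/\theta$ for every $s\ge0$. Together with Step 3, this forces $\pi Q_s=\pi$.

\emph{Step 5: identification of $\pi$.} By Step 4, $e^{\lambda y}\pi(dy)$ is an invariant measure of the reflected process under $\P^*$. Since $\E^*X_1\ge0$, this process reaches $0$ from every point, and it regenerates at $T=\tau_1^+$. It is therefore Harris recurrent, and its $\sigma$-finite invariant measure is unique up to a factor \cite{ADR}. That measure is the occupation measure of one cycle, which by (\ref{prod}) equals $U^*[0,1]\,\hU^*$. Thus
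\[
\pi(dy)=c_0e^{-\lambda y}\hU^*(dy)
\]
for a constant $c_0$. The Markov property, the regeneration at $T$ and Wald's identity give
\begin{align*}
U^*[0,1]\int\E^*(\oX_s-y)^+\,\hU^*(dy)&=\E^*\int_0^T(\oX_{v+s}-\oX_v)\,dv\\
&=s\,\E^*\oX_T=s\,U^*[0,1]\,\E^*H_1 .
\end{align*}
Moreover,
\[
\E\exp\{-\lambda X_{\tau_z^+}\}=\E^*e^{-\theta\tau_z^+}=\int_0^\infty\theta e^{-\theta s}\,\P^*(\oX_s>z)\,ds .
\]
Combining the last two displays, we find $\pi(J)=c_0\E^*H_1/\theta$. Hence $\E^*H_1<\infty$ and $c_0=1/\E^*H_1$. So the limit $\pi$ does not depend on the sequence. Its total mass is $1/(\hk^*(\lambda)\E^*H_1)$, which is the second limit in (\ref{goal}).
\end{proof}

\begin{Rem}
For a spectrally negative process $\kappa(\alpha)=\mu\alpha$, and we may take $\kappa^*(\beta)=\beta$, so that $\hk^*(\lambda)=\theta/\lambda$. Thus $c_\alpha=1$, in agreement with (\ref{LCP}).
\end{Rem}

\section{Examples}\label{ex}

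\subsection{Cram\'er's condition}

Suppose that $\varphi(-\gamma)=0$ for some $\gamma>0$, and that $\E|X_1|e^{-\gamma X_1}<\infty$. Then $0<\lambda<\gamma$. Under $\P^*$ the process is centred, with variance $\sigma_*^2=\varphi''(-\lambda)$. The local limit theorem \cite{St} gives $w(t)\sim(2\pi\sigma_*^2t)^{-1/2}$. By Theorem \ref{T4} and (\ref{Kcram}),
\[
\psi_\zeta(x)\sim\frac{c_\gamma}{\mu(\gamma-\lambda)^2\sigma_*\sqrt{2\pi}}\;\psi(x)\,\zeta^{-3/2}e^{-\theta\zeta},\qquad\min(x,\zeta)\to\infty .
\]
Since $\psi(x)$ is asymptotically proportional to $e^{-\gamma x}$, a delay $\zeta$ is worth $(\theta\zeta+\frac32\log\zeta)/\gamma+O(1)$ units of capital.

\subsection{Exponential claims with arbitrary gains}

Let $X_t=x+pt+D_t-S_t$, where $p>0$, the claims are exponential with rate $\varrho$, and $D$ is an independent subordinator with finite mean. Let $\gamma\in(0,\varrho)$ solve $\varphi(-\gamma)=0$. Then $\psi(x)=(1-\gamma/\varrho)e^{-\gamma x}$ for $x\ge0$. The deficit at ruin is exponential whatever the initial reserve, so $\psi_\zeta(x)=e^{-\gamma x}\psi_\zeta(0)$. Now (\ref{count}) and (\ref{exact}) give $h(0)=\gamma/\kappa(\gamma)$. From the factorization
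\[
-\varphi(-\beta)=\kappa(\beta)\,\frac{\varrho(\gamma-\beta)}{\gamma(\varrho-\beta)}
\]
we obtain, uniformly in $x\ge0$,
\[
\psi_\zeta(x)\sim\frac{\varrho\,e^{-\gamma x}}{(\varrho-\gamma)\,|\varphi'(-\gamma)|}\cdot\frac{\E X_\zeta^-}\zeta .
\]

\subsection{Regularly varying claims}

Let $\Pi$ be the L\'evy measure of $X$. Suppose that $\overline\Pi(y)=\Pi(-\infty,-y)$ is regularly varying with index less than $-1$. An example is the classical process with light-tailed claims, perturbed by a two-sided stable motion with index in $(1,2)$. Then $\psi(y)\sim\mu^{-1}\int_y^\infty\overline\Pi(v)\,dv$; see \cite{KKM,MZ}. We claim that
\begin{equation}\label{RV}
\psi_\zeta(x)\sim\frac1\mu\int_{x+\mu\zeta}^\infty\overline\Pi(v)\,dv\qquad\text{uniformly in }x\ge0 .
\end{equation}
Thus a delay $\zeta$ is worth $\mu\zeta$ units of capital.

We use Theorem \ref{T2} and the convergence $X_\zeta/\zeta\to\mu$ in $L^1$. It suffices to show that, for small $\ve>0$, the event $\{X_\zeta<(\mu-\ve)\zeta\}$ contributes $o(\psi(x+\mu\zeta))$ to $K_\zeta(x)$. For $x\ge\zeta$ this is clear, because $\psi(x)\le C\psi(x+\mu\zeta)$. For $x\le\zeta$, note that on this event the process $X_t-(\mu-\ve/2)t$ falls below $-\ve\zeta/2$. By the formula for the ruin probability, this has probability $O(\psi(\zeta))$. Finally, $\sup_{0\le y\le\mu\zeta}y\psi(y)/\zeta\to0$.

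\subsection{Claims without a regular tail}

Let $L_1=2$ and $L_{k+1}=L_k^{10}$. Suppose that claims of size $L_k$ arrive at rate $L_k^{-3}$. Add any independent non-lattice L\'evy process with bounded jumps and a Gaussian part, and choose the premium so that $\mu=1$. The resulting process is heavy-tailed.

Take $\zeta=\vartheta L_k$, with $1<\vartheta<2$ fixed and $k\to\infty$. Remove the claims of size at least $L_k$. By Bernstein's inequality, the remaining process at time $\zeta$ lies within $o(L_k)$ of $\zeta$, with tails smaller than any power of $L_k$. The claims larger than $L_k$ have total mean $O(L_k^{-19})$ up to time $\zeta$. Hence $\E X_\zeta^-$ is dominated by the event that exactly two claims of size $L_k$ arrive. This event has probability asymptotic to $\vartheta^2L_k^{-4}/2$, and leaves a deficit of about $(2-\vartheta)L_k$. Theorem \ref{T2} gives, for fixed $x$,
\[
\psi_\zeta(x)\sim\tfrac12\vartheta(2-\vartheta)L_k^{-4}.
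\]
The right side of (\ref{RV}) is only $O(L_k^{-20})$. So the single-large-claim approximation fails here, while Theorem \ref{T2} still gives the exact asymptotics.

\begin{thebibliography}{99}
\small
\bibitem{AI} H. Albrecher and J. Ivanovs (2017). Strikingly simple identities relating exit problems for L\'evy processes under continuous and Poisson observations. \emph{Stochastic Process. Appl.} 127, 643--656.
\bibitem{AKZ} H. Albrecher, D. Kortschak and X. Zhou (2012). Pricing of Parisian options for a jump-diffusion model with two-sided jumps. \emph{Appl. Math. Finance} 19, 97--129.
\bibitem{AC} L. Alili and L. Chaumont (2001). A new fluctuation identity for L\'evy processes and some applications. \emph{Bernoulli} 7, 557--569.
\bibitem{ADR} J. Az\'ema, M. Kaplan-Duflo and D. Revuz (1967). Mesure invariante sur les classes r\'ecurrentes des processus de Markov. \emph{Z. Wahrsch. Verw. Gebiete} 8, 157--181.
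\bibitem{Be} J. Bertoin (1996). \emph{L\'evy Processes}. Cambridge University Press.
\bibitem{BD94} J. Bertoin and R. A. Doney (1994). Cram\'er's estimate for L\'evy processes. \emph{Statist. Probab. Lett.} 21, 363--365.
\bibitem{BD96} J. Bertoin and R. A. Doney (1996). Some asymptotic results for transient random walks. \emph{Adv. Appl. Probab.} 28, 207--226.
\bibitem{BS} J. Bertoin and M. Savov (2011). Some applications of duality for L\'evy processes in a half-line. \emph{Bull. London Math. Soc.} 43, 97--110.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem{BNP} M. Bladt, B. F. Nielsen and O. Peralta (2019). Parisian types of ruin probabilities for a class of dependent risk-reserve processes. \emph{Scand. Actuar. J.}, 32--61.
\bibitem{CP} I. Czarna and Z. Palmowski (2011). Ruin probability with Parisian delay for a spectrally negative L\'evy risk process. \emph{J. Appl. Probab.} 48, 984--1002.
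\bibitem{DW} A. Dassios and S. Wu (2008). Parisian ruin with exponential claims. Working paper, London School of Economics.
\bibitem{DZ} A. Dembo and O. Zeitouni (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.
\bibitem{DS} D. Denisov and V. Shneer (2013). Asymptotics for the first passage times of L\'evy processes and random walks. \emph{J. Appl. Probab.} 50, 64--84.
\bibitem{Do} R. A. Doney (1989). On the asymptotic behaviour of first passage times for transient random walk. \emph{Probab. Theory Related Fields} 81, 239--246.
\bibitem{Er} P. Erd\H{o}s (1945). On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51, 898--902.
\bibitem{Gerl} P. Gerl (1978). Wahrscheinlichkeitsma{\ss}e auf diskreten Gruppen. \emph{Arch. Math.} 31, 611--619.
\bibitem{Kac} M. Kac (1954). Toeplitz matrices, translation kernels and a related problem in probability theory. \emph{Duke Math. J.} 21, 501--509.
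\bibitem{KKM} C. Kl\"uppelberg, A. E. Kyprianou and R. A. Maller (2004). Ruin probabilities and overshoots for general L\'evy insurance risk processes. \emph{Ann. Appl. Probab.} 14, 1766--1801.
\bibitem{Ky} A. E. Kyprianou (2014). \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer.
\bibitem{LCP} R. Loeffen, I. Czarna and Z. Palmowski (2013). Parisian ruin probability for spectrally negative L\'evy processes. \emph{Bernoulli} 19, 599--609.
\bibitem{MZ} K. Maulik and B. Zwart (2006). Tail asymptotics for exponential functionals of L\'evy processes. \emph{Stochastic Process. Appl.} 116, 156--177.
\bibitem{St} C. Stone (1967). On local and ratio limit theorems. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol. II, Part 2, 217--224.
\bibitem{WX} H. Wu and W. Xu (2026). Local limit theorems for heavy-tailed L\'evy processes with negative drift. arXiv:2611.03385.
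\end{thebibliography}

\end{document}
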